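\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[A Nielsen--Schreier variety without PBW, by linear algebra]{A Nielsen--Schreier variety without the PBW property:\\ a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Zhakhayev showed that the identity $x(x^2)^2=(x^2)^2x$ defines a Nielsen--Schreier variety whose universal multiplicative enveloping algebras fail the Poincar\'e--Birkhoff--Witt property. We give a short self-contained proof of their theorem. Freeness of subalgebras comes from one computation with symmetric tensors, and the failure of the Poincar\'e--Birkhoff--Witt property is seen on a two-dimensional algebra. The proof is valid over every infinite field of characteristic different from two.
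\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is called Nielsen--Schreier if freeness passes from its free algebras to all their subalgebras. The first theorems of this kind are due to Kurosh \cite{Ku} for algebras with no identities, to Shirshov \cite{Sh1} and Witt \cite{Wi} for Lie algebras, and to Shirshov \cite{Sh2} for commutative and for anticommutative algebras. In characteristic zero, Umirbaev \cite{Um} characterised such varieties through their universal multiplicative enveloping algebras, and Dotsenko and Umirbaev \cite{DU} found many new examples by means of a sufficient condition on Gr\"obner bases of operads.

That condition also forces the Poincar\'e--Birkhoff--Witt (PBW) property studied by Khoroshkin \cite{Kh}. Dotsenko and Zhakhayev \cite{DZ} showed that the condition is not necessary, by proving that the variety $\M$ given by
\[
x(x^2)^2=(x^2)^2x
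\]
is Nielsen--Schreier but not PBW. Theirs is the only earlier proof that we know. It starts from a reduction, taken from \cite{DU}, to certain subalgebras of codimension one. These are shown to be free using Gr\"obner bases for operads and for associative algebras, a theorem on subalgebras of free associative algebras, and K\"ahler differentials. The PBW property is then ruled out by an operadic criterion.

The purpose of this note is to prove the same theorem with none of these tools. We write down the kernel of the multiplication map $F\otimes F\to F$ of a free algebra, and check that every graded subalgebra inherits this description. Freeness then follows by induction on the degree. Enveloping algebras appear only in the statement about the PBW property, which we settle by an example.

The new step is Proposition \ref{prop:key}. The arguments around it are standard, and we include them in full. Proposition \ref{prop:kernel} uses the familiar construction of a central extension. Proposition \ref{prop:graded} is an elementary instance of the principle that a graded algebra with no second homology is free; compare \cite[Sec.~3]{DU}. The passage to highest homogeneous components is classical, see for instance Lewin \cite{Le}. The observation that the identity constrains only the skew-symmetric part of the product is already used in \cite{DZ}, and so are the relations \eqref{eq:U} below, in multilinear form.

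\subsection*{Conventions}

The ground field $\kk$ is infinite and of characteristic different from two; this includes the case of characteristic zero treated in \cite{DZ}. The product of an algebra $A$ is denoted by $\mu\colon A\otimes A\to A$, and its image by $A^2$. Algebras in $\M$ are not required to have a unit, and their gradings are by positive integers. Since $\kk$ is infinite, any assignment of positive degrees to the generators makes a free $\M$-algebra graded; unless stated otherwise, the generators have degree one.

We write $\Gamma^n(V)\subset V^{\otimes n}$ for the space of symmetric tensors. It is spanned by the tensors $v^{\otimes n}$ with $v\in V$. Indeed, for a basis $(e_i)$ of $V$, the coefficients of the monomials in the $\xi_i$ in $(\sum_i\xi_ie_i)^{\otimes n}$ form a basis of $\Gamma^n(V)$, and distinct monomials are linearly independent as functions over an infinite field.

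\section{The Nielsen--Schreier property of the variety \texorpdfstring{$\M$}{M}}

We shall prove the following result, which in characteristic zero is \cite[Th.~2.1]{DZ}.

\begin{theorem}\label{th:main}
Let $\M$ be the variety of non-associative algebras defined by the identity $x(x^2)^2=(x^2)^2x$. Then all subalgebras of free $\M$-algebras are free, and the PBW property for universal multiplicative enveloping algebras fails for $\M$.
\end{theorem}

Put $p(a)=(a^2)^2$, and for an algebra $A$ define
\[
R(A)=\operatorname{span}\{a\otimes p(a)-p(a)\otimes a : a\in A\}\subset A\otimes A .
\]
Thus $A$ belongs to $\M$ exactly when $R(A)\subset\ker\mu$. We first check that equality holds for free algebras.

\begin{proposition}\label{prop:kernel}
If $F$ is a free $\M$-algebra, the kernel of $\mu\colon F\otimes F\to F$ is $R(F)$.
\end{proposition}

\begin{proof}
Let $q$ be the projection of $F\otimes F$ onto $Q=(F\otimes F)/R(F)$. Give $F\oplus Q$ the product
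\[
(a,s)(b,t)=(ab,\,q(a\otimes b)).
\]
For $e=(a,s)$, the second component of $e\,p(e)-p(e)\,e$ is $q(a\otimes p(a)-p(a)\otimes a)=0$, and the first component is zero too, so this algebra lies in $\M$. Hence there is a homomorphism $F\to F\oplus Q$ sending each free generator $x$ to $(x,0)$. It has the form $a\mapsto(a,\delta(a))$, where $\delta$ is linear and $\delta(ab)=q(a\otimes b)$. So $\delta\mu=q$, and therefore $\ker\mu\subset R(F)$.
\end{proof}

The heart of the proof is that this description passes to graded subalgebras.

\begin{proposition}\label{prop:key}
If $S$ is a graded subalgebra of a free $\M$-algebra $F$, the kernel of $\mu\colon S\otimes S\to S$ is $R(S)$.
\end{proposition}

\begin{proof}
Consider the linear maps
\[
\pi=\mu\circ(\mu\otimes\mu)\colon F^{\otimes4}\to F,\qquad
\rho=\id\otimes\pi-\pi\otimes\id\colon F^{\otimes5}\to F\otimes F .
\]
Since $\rho(a^{\otimes5})=a\otimes p(a)-p(a)\otimes a$, we have $R(F)=\rho(\Gamma^5(F))$ and $R(S)=\rho(\Gamma^5(S))$. By Proposition \ref{prop:kernel}, it is enough to prove that
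\[
t\in\Gamma^5(F)\ \text{ and }\ \rho(t)\in S\otimes S\quad\Longrightarrow\quad t\in\Gamma^5(S).
\]

Note first that \emph{$\pi$ is injective on $\Gamma^4(F)$}. Indeed, $\ker\mu=R(F)$ consists of skew-symmetric tensors, so $\mu$ is injective on $\Gamma^2(F)$. Hence $\mu\otimes\mu$ is injective on $\Gamma^4(F)\subset\Gamma^2(F)\otimes\Gamma^2(F)$. It sends $a^{\otimes 4}$ to $a^2\otimes a^2$, so it maps $\Gamma^4(F)$ into $\Gamma^2(F)$, where $\mu$ is again injective.

Now choose a homogeneous basis $\mathsf B$ of $F$ containing a basis of $S$. As $t$ is symmetric, we can write
\[
t=\sum_{c\in\mathsf B}c\otimes t_c=\sum_{c\in\mathsf B}t_c\otimes c,\qquad t_c\in\Gamma^4(F).
\]
Say that $c\in\mathsf B$ \emph{occurs} if it is a factor of some term in the expansion of $t$ in the basis $\mathsf B^{\otimes5}$; by symmetry, this is equivalent to $t_c\neq0$. We must show that all occurring elements lie in $S$. Suppose otherwise, and let $b$ have the least degree among the occurring elements outside $S$. Let $\lambda\colon F\to\kk$ be the coefficient of $b$. It vanishes on $S$, so
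\[
0=(\lambda\otimes\id)\rho(t)=\pi(t_b)-\sum_{c\in\mathsf B}\lambda(\pi(t_c))\,c .
\]
Each $\pi(t_c)$ is a linear combination of products $(b_1b_2)(b_3b_4)$ of occurring elements. If such a product has degree different from $\deg b$, then $\lambda$ kills it. If it has degree $\deg b$, then all the $b_i$ have smaller degree than $b$ and so lie in $S$; then the product lies in $S$, and $\lambda$ kills it again. Thus $\pi(t_b)=0$. By injectivity $t_b=0$, which contradicts the choice of $b$.
\end{proof}

This is all that is needed for freeness in the graded case.

\begin{proposition}\label{prop:graded}
Let $S$ be a graded subalgebra of a free $\M$-algebra, and let $Y\subset S$ be a set of homogeneous elements which is a basis of $S$ modulo $S^2$. Then $S$ is freely generated by $Y$.
\end{proposition}

\begin{proof}
Let $G$ be the free $\M$-algebra on $Y$, graded by the degrees that the elements of $Y$ have in $S$. The natural homomorphism $\varphi\colon G\to S$ preserves degrees and is surjective, by induction on the degree. In particular, $(\varphi\otimes\varphi)R(G)=R(S)$.

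Assume that $\varphi$ is injective in degrees less than $n$, and let $w\in\ker\varphi$ be homogeneous of degree $n$. Since $Y$ is linearly independent modulo $S^2$, we have $w=\mu(\tau)$ for some $\tau\in G\otimes G$ of degree $n$. The tensor $(\varphi\otimes\varphi)\tau$ is killed by $\mu$, so by Proposition \ref{prop:key} it equals $(\varphi\otimes\varphi)r$ for some $r\in R(G)$. Let $r_n$ be the component of $r$ of degree $n$; then $\mu(r_n)=0$ and $(\varphi\otimes\varphi)(\tau-r_n)=0$. The part of $G\otimes G$ of degree $n$ involves only components of $G$ of degree less than $n$, so $\varphi\otimes\varphi$ is injective on it. Hence $\tau=r_n$ and $w=0$.
\end{proof}

We turn to the PBW property. The universal multiplicative enveloping algebra $U_\M(A)$ of $A\in\M$ is the unital associative algebra generated by symbols $l_a,r_a$, linear in $a\in A$, with the relations saying that a bimodule $M$ with $am=l_am$ and $ma=r_am$ has its split null extension $A\oplus M$ in $\M$. We use the generators $\alpha_a=l_a+r_a$ and $\beta_a=l_a-r_a$ instead. For $e=a+m\in A\oplus M$, we have $e^2=a^2+\alpha_am$, then $p(e)=p(a)+\alpha_{a^2}\alpha_am$, and finally
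\[
e\,p(e)-p(e)\,e=(\beta_a\alpha_{a^2}\alpha_a-\beta_{p(a)})m .
\]
So the defining relations of $U_\M(A)$ are
\begin{equation}\label{eq:U}
\beta_a\alpha_{a^2}\alpha_a=\beta_{p(a)},\qquad a\in A .
\end{equation}

Let $A_0$ be the vector space $A$ with the zero product. The PBW property \cite{Kh} asks for natural algebra isomorphisms $\gr U_\M(A)\cong U_\M(A_0)$, where $U_\M(A)$ is filtered by the length of words in the generators. It is also often stated, in the style of \cite{DT}, as the existence of an endofunctor $\mathcal X$ of vector spaces with linear isomorphisms $U_\M(A)\cong\mathcal X(A)$ natural in the algebra $A$. One example disproves both versions.

\begin{proposition}\label{prop:PBW}
The variety $\M$ has the PBW property in neither of these two forms.
\end{proposition}

\begin{proof}
Let $A$ have the basis $u,v$, with $u^2=v$ and all other products of basis elements zero. It is commutative, so it lies in $\M$. For $A_0$, the relations \eqref{eq:U} read $0=0$, so $U_\M(A_0)$ is the free associative algebra $T=\kk\langle\alpha_u,\alpha_v,\beta_u,\beta_v\rangle$. In $A$ we have $p(a)=0$ for all $a$, so $U_\M(A)$ is the quotient of $T$ by homogeneous cubic relations, one of which is
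\[
\beta_u\alpha_v\alpha_u=0 .
\]
Hence $\gr U_\M(A)\cong U_\M(A)$ has the zero divisors $\beta_u\ne0$ and $\alpha_v\alpha_u\neq0$, and is not isomorphic to $T$.

For the second form, note that the maps $u\mapsto\xi u$, $v\mapsto\xi^2v$ with $\xi\in\kk^\times$ are automorphisms of both $A$ and $A_0$. By naturality, the linear isomorphism $U_\M(A)\cong\mathcal X(A)\cong T$ would commute with them. It would therefore preserve the grading in which $\alpha_u,\beta_u$ have weight one and $\alpha_v,\beta_v$ have weight two. But the weight four component of $T$ is finite-dimensional, and that of $U_\M(A)$ is a proper quotient of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In view of Proposition \ref{prop:PBW}, it remains to show that an arbitrary subalgebra $H$ of a free $\M$-algebra is free. For a nonzero element $a$ of a graded algebra, let $\hat a$ be its homogeneous component of highest degree. The elements $\hat a$ with $0\ne a\in H$ are precisely the nonzero homogeneous elements of a graded subalgebra $S$. Take $Y$ and the isomorphism $\varphi\colon G\to S$ from Proposition \ref{prop:graded} and its proof. Let $\psi\colon G\to H$ be a homomorphism sending each $y\in Y$ to an element of $H$ whose highest component is $y$.

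If $g\in G$ is homogeneous of degree $n$, then $\psi(g)-\varphi(g)$ has components only in degrees less than $n$. Since $\varphi$ is injective, it follows that for every nonzero $g\in G$ the element $\psi(g)$ is nonzero, with highest component $\varphi(\hat g)$. Thus $\psi$ is injective. Since $\varphi$ is surjective, every nonzero element of $H$ has the same highest component as some element of $\psi(G)$, so $\psi$ is surjective by induction on the degree. Hence $H\cong G$ is free.
\end{proof}

\section{Conclusion}

The same proof gives infinitely many varieties with both properties. Put $p_0(x)=x$ and $p_{j+1}(x)=p_j(x)^2$, and for a fixed $k\ge2$ consider the identity
\[
x\,p_k(x)=p_k(x)\,x .
\]
In Proposition \ref{prop:key}, replace $\pi$ by $\pi_k$, where $\pi_0=\id$ and $\pi_{j+1}=\mu\circ(\pi_j\otimes\pi_j)$. This map is injective on $\Gamma^{2^k}(F)$ by the argument given there, repeated $k-1$ times, and the rest of the proof of freeness is unchanged. The relations \eqref{eq:U} become
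\[
\beta_a\alpha_{p_{k-1}(a)}\cdots\alpha_{p_1(a)}\alpha_a=\beta_{p_k(a)} .
\]
In Proposition \ref{prop:PBW}, take the algebra with basis $u_0,\ldots,u_{k-1}$, where $u_i$ has weight $2^i$ and the only nonzero products of basis elements are $u_i^2=u_{i+1}$ for $i<k-1$. In characteristic zero, these identities belong to the larger family described in \cite[Sec.~3]{DZ}; we make no claim about its other members.

The ground field entered the proof of freeness in only two ways: it is infinite, and a tensor that is both symmetric and skew-symmetric is zero. So these varieties are Nielsen--Schreier over infinite fields of odd characteristic too, a case that the methods of \cite{DU,DZ} do not cover.

\end{document}
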